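\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\symb}{symb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the Newton--Puiseux theorem\\
for non-holonomic $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grigoriev proved that every non-holonomic $D$-module in two independent
variables over a differentially closed field has a non-zero
fractional-derivatives series solution. We give a short self-contained proof
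which retains his bounds on the denominators. It rests on two observations.
The edge polynomials of the Newton polygon depend on one variable only, so no
non-linear differential equation has to be solved. The series form an injective
$D$-module, so a solution of one suitably chosen equation extends to a solution
of the whole system.
\end{abstract}

\noindent{\bf keywords:} Newton--Puiseux series, fractional derivatives,
non-holonomic $D$-modules, injective modules

\section*{Introduction}

The Newton--Puiseux expansion of a plane curve is built one term at a time. An
edge of a polygon supplies the next exponent, and a root of a univariate
polynomial supplies the next coefficient \cite{Walker}. Grigoriev \cite{G09}
found a counterpart for linear partial differential equations in two variables.
His solutions are the \emph{fractional-derivatives series}
\[
\sum_{i\ge 0}h_iG^{(s_0-i/q)},
\]
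where $G^{(s)}$ is differentiated in the same way as
$\lambda^s\exp(f_1\lambda+f_2\lambda^{s_2}+\dots+f_k\lambda^{s_k})$ for a
constant $\lambda$. Here $h_i,f_j$ belong to a differentially closed field, $f_1$
is not a constant, and $1>s_2>\dots>s_k>0$ are rational numbers with the least
common denominator $q$.

The main theorem of \cite{G09} (Theorem~4.9; we use the numbering of the arXiv
version) asserts that every system of differential type at least $1$, in any
number of unknown functions, has a non-zero solution of this kind. For one
equation (Theorem~2.5 there) and for a left ideal (Corollary~4.7 there), each
linear factor of multiplicity $m$ of the symbol gives a solution with $q\le m$.
We prove all three statements.

The proof in \cite{G09} starts from an explicit expansion of the derivatives of
$hG$. It treats the leading equations as non-linear partial differential
equations, and bounds the multiplicities of their solutions through a theorem on
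determinants of binomial coefficients. The passage to systems uses Hilbert
polynomials, a change of coordinates, an Ore localization, Janet bases and a
triangular elimination. We keep the Newton polygon and dispense with these tools.
Apart from two basic properties of differentially closed fields, we quote only
Hilbert's basis theorem, the Nullstellensatz and Baer's criterion.

Conjugation by an exponential whose phase contains fractional powers of a
parameter is a classical device in the study of the Cauchy problem
\cite{Flaschka,Ivrii}; on multiple characteristics see also \cite{Komatsu}. In
that analytic setting it is familiar that the problem reduces to ordinary
differential equations along the characteristics. The same phenomenon is visible
in the calculations for operators of orders $2$ and $3$ in \cite{GS08}. Formal
decompositions of analytic microdifferential systems by operators of fractional
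order were obtained in \cite{Malgrange,Rodrigues}. The idea of solving systems
through injectivity of a module of functions comes from the fundamental principle
of Ehrenpreis, Malgrange and Palamodov for constant coefficients, see
\cite{Oberst}. No result of these papers is used below.

Section~\ref{series} recalls the series and rewrites the action of an operator on
them by conjugation. In Section~\ref{solution} the substitution
$\lambda\mapsto\lambda+\lambda^s$ shows that each edge polynomial is univariate,
after which one equation is treated just as a plane curve. In
Section~\ref{modules} a comparison of degrees shows that a homomorphism from a left
ideal to the module of series is determined by its value on a single element. This
gives both the statement for ideals and the injectivity, and the main theorem
follows. As a by-product we answer a question of \cite{G09} on intersections of
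ideals.

\section{Fractional-derivatives series and conjugation}\label{series}

Let $F$ be a differentially closed field of characteristic $0$ with commuting
derivations $d_x,d_y$, and let $D=F[d_x,d_y]$. We write $\nabla f=(f_x,f_y)$ for
the pair of derivatives of $f$. The \emph{symbol} $\symb(T)\in F[\xi,\eta]$ of
$0\ne T\in D$ is the part of $T$ of the highest order, with $d_x,d_y$ replaced by
$\xi,\eta$. The symbol of a product is the product of the symbols. The order and the
degree of zero are $-\infty$. Only two standard properties of $F$ are needed
(cf.\ \cite[Ch.~IV]{Kolchin}):
\begin{itemize}
\item[(A)] $F$ is algebraically closed;
\item[(B)] if $0\neq L\in D$, then $LF=F$; if moreover $\ord L\ge1$, then $Lh=0$ has
a solution $h\in F$ with $\nabla h\ne0$.
\end{itemize}

\begin{definition}[\cite{G09}]
Let $G$ be given by rational numbers $1=s_1>s_2>\dots>s_k>0$ and elements
$f_1,\dots,f_k\in F$ with $\nabla f_1\ne0$. Its \emph{denominator} $q$ is the least
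common denominator of the $s_j$; thus $k\le q$. The $D$-module $V_G$ of
\emph{fractional-derivatives series} consists of the formal sums
\begin{equation}\label{H}
H=\sum_{i\ge0}h_iG^{(s_0-i/q)},\qquad h_i\in F,\quad s_0\in\tfrac1q\ZZ,
\end{equation}
on which $d\in\{d_x,d_y\}$ acts termwise by
\[
d(hG^{(s)})=d(h)G^{(s)}+\sum_{1\le j\le k}h\,d(f_j)G^{(s+s_j)}.
\]
\end{definition}

The condition $\nabla f_1\ne0$, which the solutions in \cite{G09} also satisfy,
prevents ordinary solutions in $F$ from qualifying as series.

Let $\deg H$ be the largest $s$ such that $G^{(s)}$ occurs in $H$. By the rule above,
the coefficient of $TH$ at $G^{(s_0+\ord T)}$ is $\symb(T)(\nabla f_1)\,h_0$, and no
higher term occurs. Hence
\begin{equation}\label{degree}
\deg TH\le\ord T+\deg H,\qquad\text{with equality if }\symb(T)(\nabla f_1)\ne0.
\end{equation}

Let $K=\bigcup_{N\ge1}F((\lambda^{-1/N}))$ be the field of Puiseux series in
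decreasing powers of $\lambda$, with $d_x,d_y$ acting on the coefficients. The
degree of an element of $K$ is its largest exponent. For $\psi\in K$ the operators
$d_x+\psi_x$ and $d_y+\psi_y$ satisfy the same commutation relations as $d_x$ and
$d_y$. Substituting them for $d_x,d_y$ therefore defines a ring automorphism
$P\mapsto P_\psi$ of $K[d_x,d_y]$ which fixes $K$, and
$(P_\varphi)_\psi=P_{\varphi+\psi}$. One may think of $P_\psi$ as
$e^{-\psi}Pe^{\psi}$.

The \emph{phase} of $G$ is $\varphi=\sum_jf_j\lambda^{s_j}$. Write the series
(\ref{H}) as $uG$, where $u=\sum_ih_i\lambda^{s_0-i/q}$. The differentiation rule
becomes $d(uG)=(d(u)+d(\varphi)u)G$, so that
\[
T(uG)=(T_\varphi u)G\qquad(T\in D).
\]
For $T\ne0$ we have a finite expansion
$T_\varphi=\sum_{j\ge0}\lambda^{e-j/q}L_j$ with $e\in\frac1q\ZZ$, $L_j\in D$ and
$L_0\ne0$. We call $L_0$ the \emph{leading operator}. The next lemma is the usual
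recursion on coefficients; its first half is also \cite[Lemma~5.1]{G09}.

\begin{lemma}\label{transport}
If $0\ne T\in D$, then $TV_G=V_G$. If $\ord L_0\ge1$, then $TH=0$ for some
$0\ne H\in V_G$.
\end{lemma}

\begin{proof}
The coefficient of $TH$ at $G^{(s_0+e-i/q)}$ equals
$L_0h_i+L_1h_{i-1}+\dots+L_ih_0$. By (B) we can choose $h_0,h_1,\dots$ in turn so
that these coefficients take any prescribed values. If all these values are $0$ and
$\ord L_0\ge1$, we can start with $h_0\ne0$.
\end{proof}

For a rational $s>0$, give a term $b\,d_x^id_y^j$ with $b\in K$ the \emph{weight}
$\deg b+s(i+j)$. The \emph{initial form} $\ini_s(P)\in F[\xi,\eta]$ of
$0\ne P=\sum b_{ij}d_x^id_y^j$ is obtained by keeping the terms of the largest
weight and replacing each by $c_{ij}\xi^i\eta^j$, where $c_{ij}\in F$ is the leading
coefficient of $b_{ij}$.

\begin{lemma}\label{shift}
If $\psi=f\lambda^s+(\text{lower powers of }\lambda)$ with $f\in F$, then
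\[
\ini_s(P_\psi)(\xi,\eta)=\ini_s(P)(\xi+f_x,\eta+f_y).
\]
\end{lemma}

\begin{proof}
Let $w$ be the largest weight in $P$. In the relation $d\,b=b\,d+d(b)$ the last
term has smaller weight than $b\,d$, because $\deg d(b)\le\deg b$ and $s>0$. So,
modulo terms of weight less than $w$, we may expand $P_\psi$ as if all the factors
commuted, and may replace $\psi_x,\psi_y$ by $f_x\lambda^s,f_y\lambda^s$. The terms
of weight $w$ then give the translated polynomial, which is non-zero.
\end{proof}

\section{Constructing solutions of a single equation}\label{solution}

Fix $0\ne T\in D$ and a linear factor $\ell=a_1\xi+a_2\eta$ of $\symb(T)$ of
multiplicity $m\ge1$. Put $E=a_1d_x+a_2d_y$, so that $\ell(\nabla f)=Ef$. Fix any
$f_1$ with $Ef_1=0$ and $\nabla f_1\ne0$; it exists by (B). Every $G$ in this section
begins with this $f_1$, and $\varphi$ denotes its phase.

\begin{lemma}\label{univariate}
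For every rational $0<s<1$ the initial form $\ini_s(T_\varphi)$ is a polynomial
in $\ell$.
\end{lemma}

\begin{proof}
Let $\tau\colon K\to K$ be the substitution $\lambda\mapsto\lambda+\lambda^s$, that
is, $\lambda^\rho\mapsto\lambda^\rho(1+\lambda^{s-1})^\rho$, expanded by the binomial
series. It fixes $F$, commutes with $d_x,d_y$ and preserves leading terms. Applied to
the coefficients of $T_\varphi$, it thus gives $T_{\tau\varphi}$ and does not change
the initial form. On the other hand,
\[
\tau\varphi=\varphi+f_1\lambda^s+(\text{powers of }\lambda\text{ below }\lambda^s).
\]
By Lemma~\ref{shift}, $\ini_s(T_\varphi)$ is invariant under the translation by
$\nabla f_1$. A periodic polynomial in characteristic $0$ is constant in the
direction of its period, and $\nabla f_1$ spans the kernel of $\ell$.
\end{proof}

The construction starts from the $G$ with $k=1$ and $\varphi=f_1\lambda$, and
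repeats the following step as long as possible.

\begin{quote}
{\bf Step.} Choose a rational $0<s<s_k$ for which $\ini_s(T_\varphi)=R(\ell)$ with
$R\in F[z]$ not a monomial. Choose a root $c$ of $R$ and a solution $f\in F$ of
$Ef=c$. Pass to the $G'$ obtained by appending $s_{k+1}=s$ and $f_{k+1}=f$.
\end{quote}

Once $s$ is found, $c$ and $f$ exist by (A) and (B). Since $R$ is not a monomial, one
can always take $c\ne0$.

Define the \emph{multiplicity} $\mu$ of $G$ as the least degree of a monomial of
$\ini_{s_k}(T_\varphi)$. At the start $q=1$ and $\mu=m$. Indeed,
$\ini_1(T)=\symb(T)=\ell^mg$ with $g(\nabla f_1)\ne0$, and Lemma~\ref{shift} turns
this into $\ell^m$ times a polynomial with the constant term $g(\nabla f_1)$.

Let $e_t\in\frac1q\ZZ\cup\{-\infty\}$ be the largest degree of the coefficients of
$T_\varphi$ at the derivatives of order $t$. By the definition of the initial form,
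\begin{equation}\label{edge}
\ini_s(T_\varphi)\text{ has a monomial of degree }t
\iff t\text{ maximizes }e_t+st.
\end{equation}

\begin{lemma}\label{step}
Let $G'$ have the denominator $rq$ and the multiplicity $\mu'$. Then $\mu'\ge1$.
Moreover, $r\mu'\le\mu$ if $c\ne0$, and $\mu'+r\le\mu$ if $c=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{shift} we have $\ini_s(T_{\varphi+f\lambda^s})=R(\ell+c)$, so $\mu'$
is the multiplicity of the root $c$ of $R$.

Let $z^t$ occur in $R$. By (\ref{edge}), $e_t+st\ge e_\mu+s\mu$ and
$e_t+s_kt\le e_\mu+s_k\mu$. Subtracting and using $s<s_k$, we get $t\le\mu$. If
$z^{t'}$ also occurs in $R$, then $qs(t-t')=q(e_{t'}-e_t)\in\ZZ$. As $r$ is the
denominator of $qs$, it divides $t-t'$. Thus
\[
R(z)=z^\nu R_1(z^r),\qquad R_1(0)\ne0,\quad\deg R_1\ge1,\quad\nu+r\deg R_1\le\mu.
\]
A non-zero root of $R$ has multiplicity at most $\deg R_1\le\mu/r$, and the root $0$
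has multiplicity $\nu\le\mu-r$.
\end{proof}

In both cases $\mu'\le\mu-(r-1)$. Since $r\le2^{r-1}$, the number $q\,2^{\mu-1}$
never increases. Hence $k\le q\le2^{m-1}$ throughout, and the construction stops. If
only non-zero roots are taken, then $q\mu$ never increases either, and so $q\le m$.

Consider the $G$ at which the construction stops. The function $\max_t(e_t+st)$ of
$s$ is piecewise linear with rational break points. By (\ref{edge}) and
Lemma~\ref{univariate}, a break point in $(0,s_k)$ would allow another step. So one
and the same $t$ gives the maximum on the whole of $[0,s_k]$. Taking $s=s_k$ we see
that $t\ge\mu\ge1$. Taking $s=0$ we see that the leading operator $L_0$ contains a
derivative of order $t$. Lemma~\ref{transport} now provides a non-zero solution in
$V_G$, and we have obtained the following.

\begin{theorem}\label{single}
Let $a_1\xi+a_2\eta$ be a factor of $\symb(T)$ of multiplicity $m\ge1$, and let
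$(a_1d_x+a_2d_y)f_1=0$, $\nabla f_1\ne0$. Then $TH=0$ has a non-zero solution of the
form (\ref{H}) with this $f_1$ and with the denominator $q\le m$.

Whatever choices are made in the construction, it keeps $q\le2^{m-1}$ and ends with
a $G$ for which $V_G$ contains a non-zero solution. If all the chosen roots are
non-zero, then $q\le m$.
\end{theorem}

\begin{remark}
Our steps are those of the tree in \cite[Section~2]{G09}, so
Theorem~\ref{single} contains both parts of \cite[Theorem~2.5]{G09}. Indeed, the
polygon there records the pairs $(j,t)$ such that $T(hG')$, with indeterminate
$h,f,s$, has a term of degree $t$ in the derivatives of $f$ at $G'^{\,(j+st)}$. A
term $b\lambda^jd_x^id_y^{t-i}$ of $T_\varphi$, where $b\in F$, contributes
$bhf_x^if_y^{t-i}$ at $(j,t)$, and otherwise only at points $(j,t')$ with $t'<t$. So
the edges of slope $s\in(0,s_k)$ correspond to our non-monomial $R$, and their
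leading equations read $R(Ef)=0$. An edge of slope $0$, at which one may also stop,
means that $\ord L_0\ge1$.
\end{remark}

\section{Injectivity and solutions of non-holonomic $D$-modules}\label{modules}

Let $J\ne0$ be a left ideal of $D$, and let $\symb(J)\subset F[\xi,\eta]$ be the ideal
generated by the symbols of its elements. By Hilbert's basis theorem there are
non-zero $p_1,\dots,p_N\in J$ whose symbols generate $\symb(J)$. A non-zero form of
degree $t$ in $\symb(J)$ is a combination of these symbols with homogeneous
coefficients. It is therefore the symbol of an element $\sum A_ip_i\in J$ with
$\ord A_i+\ord p_i\le t$. By induction on the order, every $P\in J$ can be written as
\begin{equation}\label{basis}
P=\sum_iA_ip_i,\qquad A_i\in D,\quad\ord A_i+\ord p_i\le\ord P.
\end{equation}

For a linear form $\ell\neq0$, let $\mult_\ell(J)$ be the least multiplicity of $\ell$
in the symbol of a non-zero element of $J$. This is the multiplicity of $\ell$ in the
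greatest common divisor of $\symb(J)$. We call an element $p\in J$ which attains it
\emph{$\ell$-minimal}.

\begin{lemma}\label{one}
Let $G$ be arbitrary, let $\ell(\nabla f_1)=0$, and let $p\in J$ be $\ell$-minimal. A
homomorphism of $D$-modules $\alpha\colon J\to V_G$ with $\alpha(p)=0$ is zero.
\end{lemma}

\begin{proof}
Suppose that $\alpha\ne0$. Then $\delta=\max_i(\deg\alpha(p_i)-\ord p_i)$ is finite;
let it be attained at $p_1$. By (\ref{basis}) and (\ref{degree}),
\begin{equation}\label{bound}
\deg\alpha(P)\le\ord P+\delta\qquad\text{for all }P\in J.
\end{equation}
Put $m=\mult_\ell(J)$ and take $A,B\in D$ with the symbols $\symb(p)/\ell^m$ and
$\symb(p_1)/\ell^m$, respectively. The operators $Ap_1$ and $Bp$ have the same symbol,
so $P=Ap_1-Bp\in J$ has order less than $\ord A+\ord p_1$. Since $\ell$ does not
divide $\symb(A)$, we have $\symb(A)(\nabla f_1)\ne0$. Now $\alpha(P)=A\alpha(p_1)$,
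and the case of equality in (\ref{degree}) gives
\[
\deg\alpha(P)=\ord A+\ord p_1+\delta>\ord P+\delta,
\]
contrary to (\ref{bound}).
\end{proof}

\begin{corollary}\label{ideal}
Let $\mult_\ell(J)\ge1$, and let $\ell(\nabla f_1)=0$, $\nabla f_1\ne0$. Then $JH=0$
for a non-zero series $H$ of the form (\ref{H}) with this $f_1$ and with
$q\le\mult_\ell(J)$.
\end{corollary}

\begin{proof}
Theorem~\ref{single}, applied to an $\ell$-minimal $p\in J$, gives such a series with
$pH=0$. By Lemma~\ref{one} the homomorphism $P\mapsto PH$ vanishes on $J$.
\end{proof}

A module $V$ is \emph{injective} if every homomorphism into $V$ from a submodule of any
module $M$ extends to $M$. Baer's criterion \cite[\S3]{Lam} states that it suffices to
check this when $M$ is the ring itself, so that the submodule is a left ideal.

\begin{proposition}\label{injective}
For every $G$ the $D$-module $V_G$ is injective.
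\end{proposition}

\begin{proof}
Let $J\ne0$ be a left ideal and $\alpha\colon J\to V_G$ a homomorphism. Choose $\ell$
and $p$ as in Lemma~\ref{one}. By Lemma~\ref{transport} there is $H\in V_G$ with
$pH=\alpha(p)$. The homomorphism $P\mapsto\alpha(P)-PH$ vanishes at $p$, hence on $J$.
So $P\mapsto PH$ extends $\alpha$ to $D$.
\end{proof}

Now let $U\subset D^n$ be a submodule, that is, a system in $n$ unknown functions. A
\emph{solution} of $U$ is a vector $(H_1,\dots,H_n)\in V_G^n$ such that
$\sum P_iH_i=0$ for all $(P_1,\dots,P_n)\in U$. Equivalently, it is a homomorphism
from $M=D^n/U$ to $V_G$. The \emph{differential type} of $U$ is the degree of the
polynomial which gives, for large $t$, the dimension over $F$ of the image in $M$ of
the vectors of order at most $t$. Assume that it is at least $1$, which means that
$\dim_FM=\infty$.

Among the $n$ standard generators of $M$ there is then one, say $v$, with
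$\dim_FDv=\infty$. Let $J$ be its annihilator, so $Dv\cong D/J$. We claim that $JH=0$
for some $G$ and some $0\ne H\in V_G$. If $J=0$, any non-zero series will do. If
$J\neq0$, by Corollary~\ref{ideal} it suffices to find a common linear factor of the
symbols of $J$. Without one, they would have no common zero in $F^2\setminus\{0\}$.
By the Nullstellensatz, $\symb(J)$ would contain all forms of degree at least some
$t$. Every operator would then be congruent modulo $J$ to one of order less than $t$,
which contradicts $\dim_FD/J=\infty$. The claim follows.

Thus $v\mapsto H$ defines a non-zero homomorphism $Dv\to V_G$. By
Proposition~\ref{injective} it extends to $M$. This completes the proof of
Grigoriev's main theorem.

\begin{theorem}\label{main}
For every submodule $U\subset(F[d_x,d_y])^n$ of differential type at least $1$ there
is a $G$, with $\nabla f_1\ne0$, such that $U$ has a non-zero solution in $V_G^n$.
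\end{theorem}

\begin{remark}
For a left ideal $J$ put $V_G(J)=\{H\in V_G:JH=0\}$. At the end of
\cite[Section~5]{G09} it is asked whether
\[
V_G(I\cap J)=V_G(I)+V_G(J).
\]
This holds for all left ideals $I,J$ and all $G$ with $\nabla f_1\ne0$. The inclusion
$\supset$ is clear. A series $H\in V_G(I\cap J)$ defines a homomorphism
$D/(I\cap J)\to V_G$. By Proposition~\ref{injective} it extends along the diagonal
embedding of $D/(I\cap J)$ in $D/I\oplus D/J$. The images of $(1,0)$ and $(0,1)$ lie in
$V_G(I)$ and $V_G(J)$, respectively, and their sum is $H$.
\end{remark}

\end{document}
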